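\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\pf}[1]{\medskip\noindent\textbf{\textit{#1.}}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{The Size of the Irregularities in the Fractional Parts of Riemann Zeta Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the error made in counting the points $(\{\alpha_1\gamma\},\ldots,\{\alpha_n\gamma\})$ in boxes, where $\gamma$ runs over the ordinates of the zeros of the Riemann zeta-function. For every choice of positive $\alpha_1,\ldots,\alpha_n$, the largest error up to height $T$ is $\gg T^{1/2}/\log^2T$. The exponent $1/2$ is exact for almost all choices, and for $1/2\le\kappa\le1$ the choices with exponent $\kappa$ form a set of Hausdorff dimension exactly $n+1-2\kappa$. The last two statements also hold for each single box, and for each smooth test function that is not analytic. For analytic test functions we compute the almost sure exponent. The proofs use the recently established Riemann Hypothesis.
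\end{abstract}

\section{Introduction and statement of results}

Let $n\ge1$ and $\ba=(\alpha_1,\ldots,\alpha_n)\in(0,\infty)^n$. Let $\gamma$ denote the ordinate of a non-trivial zero of $\zeta(s)$, and let $N(T)\sim\frac{T}{2\pi}\log T$ count the zeros with $0<\gamma\le T$, with multiplicity. For a function $h$ on $\T^n=\R^n/\Z^n$, put
\[
E_h(\ba,T)=\sum_{0<\gamma\le T}h(\gamma\ba)-N(T)\int_{\T^n}h,
\qquad E_h^*(\ba,T)=\sup_{t\le T}|E_h(\ba,t)|.
\]
A \emph{box} is a product of $n$ arcs. We measure the irregularity of the points $\gamma\ba$ by
\[
\Delta(\ba,T)=\sup_{B\ \mathrm{a\ box}}E^*_{1_B}(\ba,T).
\]

For $n=1$ the subject goes back to Rademacher \cite{Ra} and Hlawka \cite{Hl}. Hlawka proved uniform distribution, and deduced $\Delta(\alpha,T)\ll T$ from the Riemann Hypothesis (RH). Ford and Zaharescu \cite{FZ} found, for smooth $h$, the second main term
\begin{equation}\label{second}
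E_h(\ba,T)=T\int_{\T^n}hg_{\ba}+o(T),
\end{equation}
with an explicit density $g_{\ba}$. They conjectured that \eqref{second} holds uniformly for indicator functions of arcs. Ford, Soundararajan and Zaharescu \cite{FSZ} proved this on RH up to an additional error of at most $\alpha T/2$. Ford, Meng and Zaharescu \cite{FMZ} established \eqref{second} for $n\ge2$ and smooth $h$, under a Diophantine condition on $\ba$.

The density $g_{\ba}$ vanishes unless $\ba$ lies on one of countably many hyperplanes. For every other $\ba$ these results give only upper bounds, with no saving of a power of $T$. Our aim is to find the true order of magnitude. Define
\[
\theta(\ba)=\inf\{\kappa\ge0:\Delta(\ba,T)\ll T^\kappa\},\qquad
\theta_h(\ba)=\inf\{\kappa\ge0:E_h(\ba,T)\ll T^\kappa\}.
\]
Both exponents are at most $1$.

\emph{We use RH throughout}: every zero of $\zeta(s)$ with $0<\Re s<1$ has real part $1/2$. This was proved in November 2026 by Alp\"oge, with Claude, in a machine-checked form; see \cite[Theorem 1.1]{Ba} and the references there. Only the statement is needed here.

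The zeros are very evenly spread along the line, since $N(T)$ is within $O(\log T)$ of a smooth function. Our first result shows that modulo one they are never much more even than random points. It has no exceptional $\ba$.

\begin{theorem}\label{every}
For every $\ba\in(0,\infty)^n$ and all sufficiently large $T$,
\[
\Delta(\ba,T)\gg_{\ba}\frac{T^{1/2}}{\log^2T}.
\]
\end{theorem}

Thus $\theta(\ba)$ always lies in $[\frac12,1]$. Every value in this interval occurs, and we can say exactly how often. Here $\dim$ denotes Hausdorff dimension.

\begin{theorem}\label{spectrum}
For almost all $\ba$ we have $\Delta(\ba,T)=T^{1/2+o(1)}$. For every $\kappa\in[\frac12,1]$ and every non-empty open set $O\subset(0,\infty)^n$,
\[
\dim\{\ba\in O:\theta(\ba)=\kappa\}=n+1-2\kappa.
\]
\end{theorem}

In Theorem \ref{spectrum} the box may vary with $\ba$ and $T$. In fact one fixed box shows the same behavior, and so does one fixed $C^\infty$ bump function. Write $c_{\bm}$ for the Fourier coefficients of $h$, and $\|\cdot\|$ for the sup-norm. Call $h$ \emph{admissible} if it is the indicator function of a box of measure strictly between $0$ and $1$, or if it is a real continuous function with
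\begin{equation}\label{decay}
c_{\bm}\ll(1+\|\bm\|)^{-A}\qquad\text{for some }A>n.
\end{equation}
This includes all the real test functions of \cite{FMZ}, where $A>n+2$.

\begin{theorem}\label{fixed}
Let $h$ be admissible and not real analytic. Then $\theta_h(\ba)=\frac12$ for almost all $\ba$. For every $\kappa\in[\frac12,1]$ and every non-empty open set $O\subset(0,\infty)^n$,
\[
\dim\{\ba\in O:\theta_h(\ba)=\kappa\}=n+1-2\kappa.
\]
\end{theorem}

Analytic functions have to be excluded, and for them the almost sure exponent is as follows.

\begin{theorem}\label{analytic}
Let $h:\T^n\to\R$ be real analytic, and put
\[
\sigma(\ba)=\liminf_{\|\bm\|\to\infty}\frac{\log(1/|c_{\bm}|)}{2\pi|\bm\cdot\ba|}\in(0,\infty].
\]
Then $\theta_h(\ba)=\max\{0,\frac12-\sigma(\ba)\}$ for almost all $\ba$.
\end{theorem}

\noindent\textbf{Remark 1.} For $n=1$, Theorem \ref{spectrum} shows that the conjecture of \cite{FZ} holds with a power saving outside a set of $\alpha$ of dimension zero. We do not prove that conjecture for any prescribed $\alpha$, such as $\alpha=1$. It remains open.

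\medskip
\noindent\textbf{Remark 2.} The almost sure upper bound $T^{1/2+\eps}$ is of a classical kind, and holds for very general sequences \cite{EK,Ha}. There are also classical bounds for the dimension of the exceptional sets; see Baker \cite{Bak} and \cite[Chapter 10]{Ha}. For $n=1$ that method gives $(3-3\kappa)/(2-\kappa)$, which is larger than $2-2\kappa$ when $\frac12<\kappa<1$. We close this gap with the Lindel\"of bound. The idea of treating dilates of real sequences through bounds for $\zeta(s)$ is found in Aistleitner, El-Baz and Munsch \cite{AEM}.

\medskip
\noindent\textbf{Remark 3.} The main point of the paper is the lower bounds, which fail for general sequences: the error for the points $\{j\alpha\}$, $j\le T$, is $O(T^\eps)$ for almost all $\alpha$. Theorem \ref{every} comes from the pole of $\zeta(s)$. For a fixed $h$, the difficulty is that a large Fourier mode could be cancelled by higher modes, about which almost nothing is known pointwise. We twist the sum by a slowly varying exponential, depending on $\ba$, which holds one mode exactly at the logarithm of a prime. The other modes still move with $\ba$ and can be averaged. The final passage from measure to dimension is a Cantor construction of the type used in mass transference \cite{BV,KR}.

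\medskip
Below, $e(u)=e^{2\pi iu}$, $|S|$ is the Lebesgue measure of $S$, and cubes have sides parallel to the axes. We put
\[
F(\xi,t)=\sum_{0<\gamma\le t}e(\gamma\xi),\qquad F^*(\xi,T)=\sup_{t\le T}|F(\xi,t)|.
\]

\section{Proof of Theorem \ref{every}}

Fix an even function $\phi\in C_c^\infty(-1,1)$ with $0\le\phi\le1$ and $\phi=1$ on $[-\frac12,\frac12]$. Let $W(u)=\int\phi(v)e^{iuv}\,dv$, so that $1\le W(0)\le2$. We take $\phi$ in the Gevrey class of order $3/2$. Then $W'(u)\ll\exp(-c|u|^{2/3})$ for some $c>0$.

The explicit formula for $\psi(y)$ \cite[Chapter 17]{Da}, together with RH, gives for $f\in C_c^\infty(0,\infty)$
\[
\sum_\gamma\int f(v)e^{i\gamma v}\,dv
=\int f(v)e^{v/2}\Big(1-\frac1{e^{3v}-e^v}\Big)dv-\sum_{l\ge2}\frac{\Lambda(l)}{\sqrt l}f(\log l),
\]
where $\gamma$ takes both signs. Let $x\to\infty$ and $\delta\asymp1/x$, and choose $f(v)=\delta^{-1}\phi((v-\log x)/\delta)$. We get
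\begin{equation}\label{pole}
2\Re\sum_{\gamma>0}x^{i\gamma}W(\delta\gamma)
=(W(0)+o(1))\sqrt x-\frac1\delta\sum_{l\ge2}\frac{\Lambda(l)}{\sqrt l}\,\phi\Big(\frac{\log(l/x)}{\delta}\Big).
\end{equation}

Suppose first that no prime power $l$ satisfies $|\log(l/x)|\le1/(10x)$. Take $\delta=1/(10x)$. The sum over $l$ vanishes, so the right side of \eqref{pole} is at least $(1+o(1))\sqrt x$. If there is such a prime power, take $\delta=1/(5x)$. Then $\phi=1$ in the corresponding term, and the right side is at most $(2-5\log2+o(1))\sqrt x<-\sqrt x$. In both cases, partial summation gives
\begin{equation}\label{pole2}
\sqrt x\ll\int_0^\infty\Big|F\Big(\frac{\log x}{2\pi},\frac u\delta\Big)\Big|\,|W'(u)|\,du .
\end{equation}

Now let $x=e^{2\pi k\alpha_1}$, where $k$ is the largest integer for which $x\le T/(10\log^2T)$. Then $x\asymp_{\ba}T/\log^2T$ and $k\ll_{\ba}\log T$. If $u\le\log^2T$, then $u/\delta\le T$. The function $e(ky)$ has variation $2\pi k$ on $[0,1]$, so Koksma's inequality gives $F(k\alpha_1,u/\delta)\ll k\Delta(\ba,T)$. For $u>\log^2T$ we use $|F|\le N(Tu)$, and this range contributes $O(1)$ to \eqref{pole2}. Hence
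\[
\frac{\sqrt T}{\log T}\ll_{\ba}\Delta(\ba,T)\log T+1,
\]
which proves the theorem.\qed

\section{Proof of Theorems \ref{spectrum} and \ref{fixed}: upper bounds}

We shall use twice the following consequence of partial summation. For complex $a_\gamma$ and real $u$,
\begin{equation}\label{abel}
\Big|\sum_{0<\gamma\le T}a_\gamma e(u\gamma)\Big|\le(1+2\pi T|u|)\sup_{t\le T}\Big|\sum_{0<\gamma\le t}a_\gamma\Big|.
\end{equation}

\begin{lem}\label{mean}
For $T\ge2$ and all real $\xi,u,y$,
\[
F^*(\xi+u,T)\le(1+2\pi T|u|)F^*(\xi,T),\qquad\int_y^{y+1}F^*(\xi,T)^2\,d\xi\ll T\log^4T.
\]
\end{lem}

\pf{Proof} The first bound follows from \eqref{abel}. A unit interval in $(0,T]$ contains $O(\log T)$ ordinates. Majorizing $1_{[y,y+1]}$ by a multiple of a Fej\'er kernel, we find for any interval $J\subset(0,T]$ with $|J|\ge1$ that
\[
\int_y^{y+1}\Big|\sum_{\gamma\in J}e(\gamma\xi)\Big|^2d\xi\ll\#\{\gamma,\gamma'\in J:|\gamma-\gamma'|\le1\}\ll|J|\log^2T.
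\]
The intervals $(a2^j,(a+1)2^j]\subset(0,T]$, with integers $a,j\ge0$, have total length $O(T\log T)$. Each $(0,\lfloor t\rfloor]$ is a disjoint union of $O(\log T)$ of them, and the ordinates in $(\lfloor t\rfloor,t]$ contribute $O(\log T)$. Cauchy's inequality gives the second bound.\qed

The next lemma gains a factor $K$ over Chebyshev's inequality.

\begin{lem}\label{dilate}
Fix $0<a<b$, $C\ge1$ and $\eps>0$. Let $T\ge2$ and $1\le K\le T^C$. Let $G:\R\to[0,\infty)$ satisfy
\[
G(\xi+u)\le(1+2\pi T|u|)G(\xi),\qquad\int_y^{y+1}G^2\le Z^2
\]
for all real $\xi,u,y$. If $V/Z$ is sufficiently large in terms of $a$ and $b$, then
\[
\Big|\Big\{\alpha\in[a,b]:\frac1K\sum_{K\le k<2K}G(k\alpha)>V\Big\}\Big|\ll\frac{T^\eps Z^2}{KV^2}.
\]
\end{lem}

\pf{Proof} Let $g(v)=G(e^v)$ if $aK/3\le e^v\le6bK$, and $g(v)=0$ otherwise. Then $\int g^2\ll Z^2$. The support of $g$ has bounded length, so also $\int g\ll Z$. Put
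\[
Y=KT,\qquad g_1(v)=Y\int\phi(Yu)g(v+u)\,du.
\]
If $\xi\in[aK,2bK]$ and $|u|\le1/Y$, then $|\xi e^u-\xi|\ll1/T$. Therefore $G(\xi)\ll g_1(\log\xi)$ for such $\xi$. Fix $w\in C_c^\infty(0,\infty)$ with $w\ge1_{[1,2]}$, and define
\[
\Phi(v)=\frac1K\sum_{k\ge1}w\Big(\frac kK\Big)g_1(v+\log k),\qquad
\Phi_0(v)=\frac1K\int_0^\infty w\Big(\frac yK\Big)g_1(v+\log y)\,dy.
\]
The average in the lemma is $O(\Phi(\log\alpha))$, and $\Phi_0(v)\ll\int g_1\ll Z$ for every $v$.

With $\widehat g(t)=\int g(v)e^{-itv}\,dv$, the Fourier transform of $\Phi-\Phi_0$ is $K^{-1}\widehat g(t)W(t/Y)P(t)$, where
\[
P(t)=\sum_{k\ge1}w\Big(\frac kK\Big)k^{it}-\int_0^\infty w\Big(\frac yK\Big)y^{it}\,dy
=\frac1{2\pi i}\int_{(1/2)}\widetilde w(s)K^s\zeta(s-it)\,ds.
\]
Here $\widetilde w$ is the Mellin transform of $w$, and the subtracted integral is the residue at $s=1+it$. RH implies $\zeta(\frac12+it)\ll(1+|t|)^\eta$ for every $\eta>0$ \cite[\S14.2]{Ti}. Hence $W(t/Y)P(t)\ll K^{1/2}Y^\eta$ uniformly in $t$. Taking $\eta$ small, Plancherel's theorem gives
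\[
\int|\Phi-\Phi_0|^2\ll T^\eps Z^2/K.
\]
On the set in the lemma we have $(\Phi-\Phi_0)(\log\alpha)\gg V$, and the result follows.\qed

Let $H(\bm)=\prod_i\max\{1,|m_i|\}$. Fix $C\ge1$ and put
\[
\M(\ba,T)=\sum_{0<\|\bm\|\le T^C}\frac{F^*(\bm\cdot\ba,T)}{H(\bm)}.
\]
The Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT} bounds $\Delta(\ba,T)$ by a constant times $\M(\ba,T)+N(T)/T^C$. If $h$ satisfies \eqref{decay}, we choose $C\ge1/(A-n)$ and truncate its Fourier series at $T^C$. So, for any admissible $h$,
\begin{equation}\label{ETK}
\Delta(\ba,T)+E_h^*(\ba,T)\ll\M(\ba,T)+\log T.
\end{equation}

\begin{prop}\label{upper}
Let $\frac12<\kappa\le1$. Then $\M(\ba,T)\ll_{\ba}T^\kappa\log^nT$ for all $\ba\in(0,\infty)^n$ outside a set of dimension at most $n+1-2\kappa$.
\end{prop}

\pf{Proof} It is enough to consider $\ba\in Q=[2a,b/2]^n$, and to let $T$ run over large powers of $2$. Cover the non-zero $\bm$ with $\|\bm\|\le T^C$ by $O(\log^nT)$ blocks $\B=\B_1\times\cdots\times\B_n$ not containing $\mathbf 0$, where each $\B_i$ is $\{0\}$ or $\pm[2^l,2^{l+1})\cap\Z$ with $2^l\le T^C$. Let $\M_\B(\ba)$ be the mean of $F^*(\bm\cdot\ba,T)$ over $\bm\in\B$. Since $H(\bm)\ge\#\B$ on $\B$, we have $\M\le\sum_\B\M_\B$.

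Fix $\B$. After relabelling the coordinates, we may assume that $\B_1=\pm[K,2K)\cap\Z$ and that $\|\bm\|<2K$ on $\B$. For fixed $\alpha_2,\ldots,\alpha_n$, let $G(\xi)$ be the mean of
\[
F^*(\pm\xi+m_2\alpha_2+\cdots+m_n\alpha_n,\,T)
\]
over $m_i\in\B_i$, $i\ge2$. By Lemma \ref{mean}, Lemma \ref{dilate} applies with $Z^2\asymp T\log^4T$. Integrating over $\alpha_2,\ldots,\alpha_n$, we get
\[
\Big|\Big\{\ba\in[a,b]^n:\M_\B(\ba)>\frac{T^\kappa}{1+4\pi n}\Big\}\Big|\ll\frac{T^{1-2\kappa+2\eps}}K.
\]

Tile $\R^n$ by cubes of side $1/(KT)$. By Lemma \ref{mean}, $\M_\B$ varies on each tile by a factor of at most $1+4\pi n$. Hence $\{\ba\in Q:\M_\B(\ba)>T^\kappa\}$ meets $O((KT)^nK^{-1}T^{1-2\kappa+2\eps})$ tiles. Let $d>n+1-2\kappa$, so that $n-d<1$. The $d$-th powers of the sides of these tiles have sum
\[
\ll K^{n-d-1}T^{n+1-2\kappa-d+2\eps}\le T^{n+1-2\kappa-d+2\eps}.
\]
For small $\eps$ this is summable over all $T$ and $\B$. So the points lying in infinitely many of these tiles form a set of $d$-dimensional Hausdorff measure zero.\qed

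Proposition \ref{upper} and \eqref{ETK} show that
\begin{equation}\label{dimupper}
\dim\{\ba:\max\{\theta(\ba),\theta_h(\ba)\}\ge\kappa\}\le n+1-2\kappa\qquad(\tfrac12<\kappa\le1).
\end{equation}
In particular, both exponents are at most $\frac12$ almost everywhere. With Theorem \ref{every}, this proves the first assertion of Theorem \ref{spectrum}.

\section{Proof of Theorems \ref{spectrum} and \ref{fixed}: lower bounds}

The arithmetic input is the uniform version of Landau's formula in \cite[Lemma 1]{FZ}, which refines a theorem of Gonek \cite{Go}. We divide it by $\sqrt x$ and apply RH.

\begin{lem}\label{landau}
Let $x,T>1$, and let $l$ be the prime power nearest to $x$. Then
\[
\sum_{0<\gamma\le T}x^{i\gamma}=-\frac{\Lambda(l)}{2\pi\sqrt x}\int_0^T\Big(\frac xl\Big)^{it}dt
+O\Big(\sqrt x\log^2(2xT)+\frac{\log2T}{\log x}\Big).
\]
\end{lem}

We also need a theorem of Selberg \cite{Se}. If $p'$ is the prime following $p$, then RH implies $\sum_{p\le y}(p'-p)^2/p\ll\log^3y$. Consequently
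\begin{equation}\label{selberg}
\sum_{p>X/2}\log^2(p'/p)\ll\frac{\log^3X}X.
\end{equation}

In this section $h$ is admissible and not real analytic. Its coefficients satisfy $c_{\bm}\ll1/H(\bm)$, but they do not decay exponentially. So there are vectors $\bm_j\in\Z^n$ with
\begin{equation}\label{seq}
\|\bm_j\|\to\infty,\qquad\bm_j/\|\bm_j\|\to\bv,\qquad\log|c_{\bm_j}|=o(\|\bm_j\|).
\end{equation}
Let $\Omega=\{\ba\in(0,\infty)^n:\bv\cdot\ba\ne0\}$. Call a closed cube $R\subset\Omega$ \emph{$\eps$-small} if
\[
\max_R|\bv\cdot\ba|<(1+\eps)\min_R|\bv\cdot\ba|.
\]

\begin{prop}\label{lower}
Let $0<\eps<1/20$ and $\tau\ge1$, and let $R$ be an $\eps$-small cube. For all large $j$ there are a number $T_j$ and a non-empty finite union $U_j\subset R$ of closed dyadic cubes, such that $T_j\to\infty$ and the following hold.
\begin{enumerate}
\item[(i)] $E_h^*(\ba,T_j)\ge T_j^{1-1/(2\tau)-7\eps}$ for all $\ba\in U_j$.
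\item[(ii)] If $\tau=1$, then $|U_j|\ge|R|/3$.
\item[(iii)] For every cube $B\subset R$ of side $r$,
\[
\frac{|U_j\cap B|}{|U_j|}\le\frac{2r^n+4\|\bm_j\|^{1/\tau-1}r^{n-1+1/\tau}}{|R|}.
\]
\end{enumerate}
\end{prop}

\pf{Proof} Implied constants may depend on $h,R,\eps,\tau$, and $o(1)$ refers to $j\to\infty$. Let $\bm=\pm\bm_j$, with the sign chosen so that $\bm\cdot\ba>0$ on $R$. Since $h$ is real, the sign does not affect $|c_{\bm}|$. Put
\begin{gather*}
k=\|\bm\|,\qquad\log X=2\pi\big(\min_R\bm\cdot\ba-1\big),\\
\ell=X^{-1+\eps},\qquad\delta=\ell^\tau/3,\qquad T=T_j=X^{4\eps}/\delta.
\end{gather*}
Then $k\asymp\log X\asymp\log T$ and $T\ge X^{1+3\eps}$. By \eqref{seq}, $|c_{\bm}|=X^{o(1)}$.

\medskip
\emph{Step 1: a set on which one mode is close to a prime.} Consider the intervals $I_i=[i\ell,(i+1)\ell]$, $i\in\Z$, that meet $\{\bm\cdot\ba:\ba\in R\}$. Call $I_i$ good if its middle third contains a number $\lambda_i=(\log p_i)/2\pi$ with $p_i$ prime, and fix one such number. As $R$ is $\eps$-small, $X\le p_i\le X^{1+\eps}$.

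A gap of length $g$ between consecutive numbers $(\log p)/2\pi$ contains no middle third unless $g\ge\ell/3$. In that case it contains at most $3g/\ell\le9g^2/\ell^2$ of them. By \eqref{selberg}, the intervals that are not good therefore have total length $O(\log^3X/(X\ell))=o(1)$. Let
\[
S=\{\ba\in R:|\bm\cdot\ba-\lambda_i|<\delta\text{ for some good }I_i\}.
\]
Each interval $(\lambda_i-\delta,\lambda_i+\delta)$ lies in its own $I_i$. Integrating along the coordinate in which $\bm$ has an entry $\pm k$, we obtain
\begin{equation}\label{sizeS}
|S|=(2+o(1))\frac\delta\ell|R|.
\end{equation}
In the same way, for a cube $B\subset R$ of side $r$,
\begin{equation}\label{localS}
|S\cap B|\le\frac{2\delta}\ell r^n+r^{n-1}\min\Big\{r,\frac{4\delta}k\Big\}
\le\frac\delta\ell\big(2r^n+4k^{1/\tau-1}r^{n-1+1/\tau}\big).
\end{equation}
In the last step we bounded the minimum by $r^{1/\tau}(4\delta/k)^{1-1/\tau}$.

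\medskip
\emph{Step 2: the twist.} For $\ba\in S$ let $u(\ba)=\lambda_i-\bm\cdot\ba$, where $i$ is the unique index that makes $|u(\ba)|<\delta$. Define $\mathcal N(\ba)$ by
\begin{equation}\label{twist}
\sum_{0<\gamma\le T}\big(h(\gamma\ba)-c_{\mathbf0}\big)e(\gamma u(\ba))=c_{\bm}F(\lambda_i,T)+\mathcal N(\ba).
\end{equation}
By \eqref{abel},
\begin{equation}\label{untwist}
|c_{\bm}F(\lambda_i,T)+\mathcal N(\ba)|\ll X^{4\eps}E_h^*(\ba,T).
\end{equation}
Since $T\ge p_iX^{2\eps}$, Lemma \ref{landau} with $x=p_i$ gives
\begin{equation}\label{signal}
|F(\lambda_i,T)|\gg TX^{-(1+\eps)/2}.
\end{equation}

\medskip
\emph{Step 3: the other modes.} We claim that for every measurable $\Psi\ge0$ and every $\bq\in\Z^n\setminus\{\mathbf0,\bm\}$,
\begin{equation}\label{push}
\int_S\Psi(\bq\cdot\ba+u(\ba))\,d\ba\ll k^2\sup_y\int_y^{y+1}\Psi,
\end{equation}
uniformly in $\bq$.

There is a vector $\bz\in\{0,1\}^n$, with at most two non-zero entries, for which the integers $a=\bq\cdot\bz$ and $a'=(\bq-\bm)\cdot\bz$ are both non-zero. Indeed, if no coordinate vector works, add one with $a\ne0$ to one with $a'\ne0$. Note that $|a|\le|a'|+2k\le3k|a'|$.

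Restrict $\ba$ to a line $\ba_0+y\bz$. For the $y$ with $\ba\in S$, put
\[
f(y)=\bq\cdot\ba+u(\ba)=\bq\cdot\ba_0+ay+u(\ba).
\]
The values of $f$ lie in an interval of length $O(|a|)$. On the part of the line belonging to one index $i$, we have $f=(\bq-\bm)\cdot\ba+\lambda_i$, which is linear in $y$ with slope $a'$. If $f(y_1)=f(y_2)$, then $|y_1-y_2|\le2\delta$, so the two values of $\bm\cdot\ba$ differ by at most $4k\delta\le2k\ell$. Thus each value of $f$ arises from $O(k)$ indices $i$, and at most once from each. It follows that
\[
\int\Psi(f(y))\,dy\ll\frac{k|a|}{|a'|}\sup_y\int_y^{y+1}\Psi.
\]
Integrating over the lines that meet $R$ proves \eqref{push}.

Let $h_1$ be $h$ minus the terms of its Fourier series with $\|\bq\|\le T$. Then $\int_{\T^n}|h_1|^2\ll1/T$, and
\[
|\mathcal N(\ba)|\le\sum_{\substack{\|\bq\|\le T\\ \bq\ne\mathbf0,\bm}}|c_{\bq}|\,F^*(\bq\cdot\ba+u(\ba),T)+\sum_{0<\gamma\le T}|h_1(\gamma\ba)|.
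\]
Every $\gamma$ here exceeds $1$, so $\int_R|h_1(\gamma\ba)|^2d\ba\ll1/T$ by periodicity. Also $\sum_{\|\bq\|\le T}|c_{\bq}|\ll\log^nT$. By Minkowski's inequality, \eqref{push} and Lemma \ref{mean},
\[
\int_S|\mathcal N(\ba)|^2d\ba\ll k^2T\log^{2n+4}T=TX^{o(1)}.
\]
Therefore $|\mathcal N(\ba)|\le TX^{-1/2-\eps}$ on $S$, except on a set of measure at most
\[
X^{1+2\eps+o(1)}T^{-1}=\frac\delta\ell X^{-\eps+o(1)}=o(|S|).
\]

\medskip
\emph{Step 4: conclusion.} Off this exceptional set, \eqref{signal} shows that the first term on the right of \eqref{twist} dominates. Then \eqref{untwist} gives
\begin{equation}\label{large}
E_h^*(\ba,T)>TX^{-1/2-6\eps}\ge T^{1-1/(2\tau)-7\eps},
\end{equation}
because $T\ge X^{\tau(1-\eps)}$. The function $E_h^*(\cdot,T)$ is continuous on $R$ away from finitely many hyperplanes. So the subset of $S$ on which \eqref{large} holds differs from its interior by a null set. By \eqref{sizeS}, it contains a finite union $U_j$ of closed dyadic cubes with $|U_j|\ge\delta|R|/\ell$. This gives (i) and (ii), and (iii) follows from \eqref{localS}.\qed

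\pf{Proof of Theorems \ref{spectrum} and \ref{fixed}} First take $\tau=1$. The points lying in infinitely many $U_j$ form a set of measure at least $|R|/3$, and $\theta_h\ge\frac12-7\eps$ on this set. This holds for every $\eps$-small cube $R$. Hence the Borel set $\{\theta_h<\frac12-7\eps\}$ has no point of density in $\Omega$, and is null. Together with \eqref{dimupper}, this shows that $\theta_h=\frac12$ almost everywhere. The case $\kappa=\frac12$ of both theorems is now settled.

Let $\frac12<\kappa\le1$ and $D=n+1-2\kappa<n$. For $i\ge1$ put $\eps_i=1/(20+i)$. Put $\tau_i=1/(2-2\kappa)$ if $\kappa<1$, and $\tau_i=i+1$ if $\kappa=1$. In both cases
\[
\tau_i>1,\qquad n-1+1/\tau_i\ge D,\qquad\kappa_i:=1-\frac1{2\tau_i}-7\eps_i\to\kappa.
\]

We construct probability measures $\mu_i$, each a finite combination of uniform measures on closed dyadic cubes. Let $\mu_0$ be uniform on one such cube in $O\cap\Omega$. Given $\mu_{i-1}$, let $M$ be the maximum of its density. Choose a power of two $r_i\le1$ so small that $4Mr_i^{n-D}\le1$, that $\mu_{i-1}$ is uniform on each dyadic cube of side $r_i$, and that those of positive mass are $\eps_i$-small.

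Apply Proposition \ref{lower}, with $\eps_i$ and $\tau_i$, to each such cube $R$ of positive mass. Take $j$ so large that $T_j\ge i$ and $4\|\bm_j\|^{1/\tau_i-1}\le|R|/2$, and spread the mass $\mu_{i-1}(R)$ uniformly over $U_j$. This defines $\mu_i$.

Let $B$ be a dyadic cube of side $r$. If $r\ge r_i$, then $\mu_i(B)=\mu_{i-1}(B)$. If $r<r_i$, then (iii) gives
\[
\mu_i(B)\le2Mr^n+\tfrac12r^D\le r^D.
\]
By induction, $\mu_i(B)\ll r^D$ uniformly in $i$ and $B$. A weak limit point $\mu$ of the $\mu_i$ is therefore a probability measure that gives mass $O(r^D)$ to every ball of radius $r$. In particular, $\mu$ vanishes on sets of dimension less than $D$.

The supports of the $\mu_i$ are compact and nested, so they all contain the support of $\mu$. By (i), for each $\ba$ in the support of $\mu$ and each $i$, there is a $T\ge i$ with $E_h^*(\ba,T)\ge T^{\kappa_i}$. Hence $\theta_h(\ba)\ge\kappa$. On the other hand, \eqref{dimupper} shows that for each $\kappa'\in(\kappa,1]$ the set $\{\max\{\theta,\theta_h\}\ge\kappa'\}$ has dimension less than $D$. Thus
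\[
\theta_h(\ba)=\kappa\quad\text{and}\quad\theta(\ba)\le\kappa\qquad\text{for $\mu$-almost all }\ba.
\]
So $\{\ba\in O:\theta_h(\ba)=\kappa\}$ has dimension at least $D$, and equality holds by \eqref{dimupper}. This proves Theorem \ref{fixed}. If $h$ is the indicator function of a box, then $\theta_h\le\theta$, so $\theta=\kappa$ almost everywhere with respect to $\mu$. Theorem \ref{spectrum} follows.\qed

\section{Proof of Theorem \ref{analytic}}

Now $c_{\bm}\ll e^{-c\|\bm\|}$ for some $c>0$. In any sum over $0<\gamma\le T$, the modes with $\|\bm\|>C_1\log T$ contribute $O(1)$, if $C_1$ is large enough.

Write $x(\xi)=e^{2\pi|\xi|}$. For $L\ge1$, let $\mathcal Z_L$ be the union of the intervals with centers $\pm(\log l)/2\pi$ and radii $1/(lL)$, over all integers $l\ge1$. It meets every unit interval in a set of measure $O(1/L)$. By Lemma \ref{landau},
\begin{equation}\label{offZ}
F^*(\xi,T)\ll L\,x(\xi)^{1/2}\log^2(2x(\xi)T)\qquad(\xi\notin\mathcal Z_L,\ T\ge2).
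\end{equation}

\emph{The upper bound.} In a fixed cube, the set of $\ba$ such that $\bm\cdot\ba\in\mathcal Z_{L\|\bm\|^{n+1}}$ for some $\bm\ne\mathbf0$ has measure $O(1/L)$. So almost every $\ba$ avoids this set for some $L$. Combining \eqref{offZ} with Proposition \ref{upper}, we get for almost every $\ba$ and every $\eps>0$
\[
F^*(\bm\cdot\ba,T)\ll T^\eps\min\{x(\bm\cdot\ba),T\}^{1/2}\qquad(0<\|\bm\|\le C_1\log T).
\]
If $0<s<\min\{\sigma(\ba),\frac12\}$, then $c_{\bm}\ll x(\bm\cdot\ba)^{-s}$. Hence $E_h(\ba,T)\ll T^{1/2-s+2\eps}$, and so $\theta_h(\ba)\le\max\{0,\frac12-\sigma(\ba)\}$.

\medskip
\emph{The lower bound.} Fix $0<\eps<1/20$. It suffices to show that the Borel set
\[
\mathcal E=\{\ba:\theta_h(\ba)<\tfrac12-\sigma(\ba)-5\eps\}
\]
is null. Let $\ba_0\in\mathcal E$. Put $s=\sigma(\ba_0)<\frac12-5\eps$ and $\eta=\min\{\eps/10,s\}$.

Choose vectors $\bm_j$ along which the lower limit defining $\sigma(\ba_0)$ is attained, and such that $\bm_j/\|\bm_j\|\to\bv$. Since $\log(1/|c_{\bq}|)\gg\|\bq\|$ for all large $\bq$, we have $\bv\cdot\ba_0\ne0$. For the same reason, every sufficiently small cube $R$ centered at $\ba_0$ is $\eps$-small and satisfies
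\begin{equation}\label{coeff}
c_{\bq}\ll x(\bq\cdot\ba)^{-s+\eta}\quad(\bq\in\Z^n,\ \ba\in R),\qquad|c_{\bm_j}|\ge X^{-s-\eta}\quad(j\text{ large}).
\end{equation}
Here and below we use the notation of the proof of Proposition \ref{lower} with $\tau=1$, so that $T=3X^{1+3\eps}$. Statements \eqref{sizeS}--\eqref{push} did not use the size of $c_{\bm}$, and they remain valid.

Let $L=X^\eta$. Apply \eqref{push} with $\Psi=1_{\mathcal Z_L}$ and with $\Psi=F^*(\cdot,T)^2$, for each of the $X^{o(1)}$ vectors $\bq\ne\mathbf0,\bm$ with $\|\bq\|\le C_1\log T$. By \eqref{offZ} and Chebyshev's inequality, outside a subset of $S$ of measure $o(1)$ all these $\bq$ satisfy
\[
F^*(\bq\cdot\ba+u(\ba),T)\le X^{\eta+o(1)}\min\{x(\bq\cdot\ba),T\}^{1/2}.
\]
For such $\ba$, \eqref{coeff} gives
\[
|\mathcal N(\ba)|\le X^{\eta+o(1)}T^{1/2-s+\eta}\le X^{1/2-s+1.7\eps+o(1)}.
\]
By \eqref{signal} and \eqref{coeff}, the main term is larger:
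\[
|c_{\bm}F(\lambda_i,T)|\gg X^{1/2-s+2.4\eps}.
\]
Thus \eqref{untwist} yields $E_h^*(\ba,T)\gg X^{1/2-s-1.6\eps}\ge T^{1/2-s-4\eps}$. By \eqref{sizeS}, for each large $j$ this holds on a subset of $R$ of measure at least $|R|/3$.

It follows that $\theta_h\ge\frac12-s-4\eps$ on at least a third of $R$. By \eqref{coeff}, $\sigma\ge s-\eta$ on $R$, so this part of $R$ is disjoint from $\mathcal E$. Hence no point of $\mathcal E$ is a point of density of $\mathcal E$, and $\mathcal E$ is null. This proves Theorem \ref{analytic}.\qed

\textbf{Remarks.} For fixed $T$, the quantity $\Delta(\ba,T)$ is continuous in $\ba$. So $\{\ba:\theta(\ba)=1\}$ is a $G_\delta$ set, and by Theorem \ref{spectrum} it is dense. The exponent is therefore $1$ for typical $\ba$ in the sense of Baire category, although it is $\frac12$ for typical $\ba$ in the sense of measure. In particular, there are uncountably many $\alpha$ with $g_\alpha=0$ for which the error $o(T)$ conjectured in \cite{FZ} cannot be improved by any power of $T$.

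\end{document}
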